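\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\phi=\varphi
\let\rho=\varrho
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\DeclareMathOperator{\ER}{ER}

\begin{document}
\title[The growth rate of partite canonical Ramsey numbers]{The growth rate of canonical Ramsey numbers for partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical Ramsey number of the complete $k$-partite $k$-uniform hypergraph with classes of size~$t$ is $t^{\Theta(t^{k-1})}$ for every fixed $k\geq 2$. This was known for $k\leq 3$. We bound the constant in the exponent by $\max\{k,2k-4\}+o(1)$, and we extend the growth rate to unequal class sizes and to dense host hypergraphs.
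\end{abstract}

\maketitle

\section{Introduction}

If the number of colours is not restricted, an edge colouring of a large complete hypergraph need not contain a monochromatic clique. The canonical Ramsey theorem of Erd\H os and Rado~\cite{ER50} lists finitely many colour patterns of which one must appear, and Rado~\cite{R54} proved its analogue for complete $k$-partite $k$-uniform hypergraphs. We are interested in the size of the host that Rado's theorem requires.

The natural benchmark is the extremal theorem of K\H ov\'ari, S\'os, and Tur\'an~\cite{KST54} and Erd\H os~\cite{E64}. It finds a copy of $K^{(k)}_{t,\dots,t}$ in every $k$-partite $k$-uniform hypergraph of density~$d$ whose classes have size roughly $d^{-t^{k-1}}$. We show that asking for a canonical copy costs no more than dividing~$d$ by a polynomial in~$t$. The relevant patterns are the following.

\begin{dfn}
Let $H=(V_1\dcup\dots\dcup V_k,E)$ be a $k$-partite $k$-uniform hypergraph, let $\phi\colon E\to\NN$ be a colouring, and let $J\subseteq[k]$. A subhypergraph of~$H$ is \emph{$J$-canonical} if two of its edges have the same colour exactly when they have the same vertex in~$V_j$ for every $j\in J$. It is \emph{canonical} if it is $J$-canonical for some~$J$.
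\end{dfn}

The choices $J=\emptyset$ and $J=[k]$ give the monochromatic and the \emph{rainbow} pattern. The \emph{density} of~$H$ is $|E|/(|V_1|\cdots|V_k|)$, and the $i$-th class of a copy of $K^{(k)}_{t_1,\dots,t_k}$ is always understood to lie in~$V_i$. We write $\ER(K^{(k)}_{t_1,\dots,t_k})$ for the least~$n$ such that every colouring of $K^{(k)}_{n,\dots,n}$ contains a canonical copy of $K^{(k)}_{t_1,\dots,t_k}$. For fixed~$k$, a random colouring with $t^k-1$ colours gives (see~\cite{ASS,DM})
\begin{equation}\label{eq:lb}
\ER(K^{(k)}_{t,\dots,t})\geq t^{(1-o(1))t^{k-1}}\,.
\end{equation}

For graphs, Dob\'ak and Mulrenin~\cite{DM} proved the upper bound $t^{(8+o(1))t}$. Independently, Gishboliner, Milojevi\'c, Sudakov, and Wigderson~\cite{GMSW} obtained $t^{O(t)}$ for the variant with a complete host graph. Az\'ocar Carvajal, Santos, and Schacht~\cite{ASS} proved $t^{(3+o(1))t}$ for $k=2$, $t^{30t^3}$ for $k=3$, and $t^{t^{k^2}}$ for $k\geq4$, and they asked whether $k^2$ can be replaced by~$O(k)$. Recently, Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov~\cite{GHMS} obtained $t^{151t^2}$ for $k=3$. They also noted that the method of~\cite{ASS} yields $t^{t^{\binom k2}}$ for $k\geq 4$, which to our knowledge is the best previous bound in that range. We match~\eqref{eq:lb} up to the constant in the exponent for every uniformity.

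\begin{thm}\label{thm:main}
For all integers $k,t\geq2$ we have
\begin{equation}\label{eq:explicit}
\ER(K^{(k)}_{t,\dots,t})\leq kt^2\cdot t^{2kt^{k-1}}\,.
\end{equation}
Moreover, for fixed $k\geq 2$ and $t\to\infty$ we have
\begin{equation}\label{eq:asymptotic}
\ER(K^{(k)}_{t,\dots,t})\leq t^{(c_k+o(1))t^{k-1}}\,,
\qquad\text{where}\quad c_k=\max\{k,2k-4\}\,.
\end{equation}
\end{thm}

This answers the question from~\cite{ASS} with the optimal value $k-1$. It also lowers the constants for $k=2$ and $k=3$ from $3$ to~$2$ and from $151$ to~$3$. The bound~\eqref{eq:explicit} is a special case of the following density theorem.

\begin{thm}\label{thm:density}
Let $k\geq2$, let $2\leq t_1\leq\dots\leq t_k$, and set $N=t_1\cdots t_k$. Suppose that $H$ is a $k$-partite $k$-uniform hypergraph of density $d>0$ all of whose classes have size at least
\[
kt_k^2\Big(\frac{N^2}{d}\Big)^{t_1\cdots t_{k-1}}\,.
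\]
Then every colouring of~$H$ contains a canonical copy of $K^{(k)}_{t_1,\dots,t_k}$.
\end{thm}

The exponent of~$d$ is the same as in the uncoloured theorem of Erd\H os. For $d=1$ a random colouring gives a comparable lower bound, which we verify in~\S\ref{sec:proofs}. Together they show
\begin{equation}\label{eq:unbalanced}
\log\ER(K^{(k)}_{t_1,\dots,t_k})=\Theta_k\big(t_1\cdots t_{k-1}\log t_k\big)
\end{equation}
uniformly for all $2\leq t_1\leq\dots\leq t_k$.

We do not determine the constant in the exponent for any~$k$. For $k\leq4$ we have $c_k=k$, and~\eqref{eq:asymptotic} agrees with the bound that Erd\H os' theorem gives for colourings with only~$t^k$ colours. The remaining factor~$k$ between \eqref{eq:lb} and~\eqref{eq:asymptotic} is then the same one that separates that theorem from the random construction. We expect that $c_k$ can be replaced by~$k$ for $k\geq5$ as well, but our argument does not show this.

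\section{Preparations}

We sample $t$ vertices from every class and condition on the event that the colour of an edge depends only on its vertices in the classes indexed by~$J$. In \S\ref{sec:boxes} we show that further coincidences of colours are unlikely, unless the corresponding event for a smaller set is not much less probable. This suffices for Theorem~\ref{thm:density}. The better constant in~\eqref{eq:asymptotic} requires a more economical way of finding rainbow copies, which we prepare in~\S\ref{sec:spread}.

Both parts spread a local event over the whole sample by Jensen's or H\"older's inequality. This device is familiar from chessboard estimates in statistical mechanics~\cite{FILS} and from the theory of graph norms~\cite{CL}. Janzer~\cite{J} and Janzer and Sudakov~\cite{JS} used related inequalities to find rainbow and non-degenerate copies of graphs.

\subsection{Random boxes}\label{sec:boxes}
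Let $H=(V_1\dcup\dots\dcup V_k,E)$ have density $d>0$ and let $\phi\colon E\to\NN$ be a colouring. Fix integers $s_1,\dots,s_k\geq2$. For $J\subseteq[k]$ we set $s_J=\prod_{j\in J}s_j$, and we abbreviate $J\cup\{i\}$ and $J\setminus\{i\}$ to $J+i$ and $J-i$.

A \emph{random box} consists of independent, uniformly chosen vertices $x_{i,a}\in V_i$ for $i\in[k]$ and $a\in[s_i]$. Repetitions are allowed. Every \emph{position} $u\in[s_1]\times\dots\times[s_k]$ defines the set $e(u)=\{x_{1,u_1},\dots,x_{k,u_k}\}$. If this set is an edge, we write $\phi(u)$ for its colour. We denote the restriction of~$u$ to the coordinates in~$J$ by~$u_J$. The positions with $u_i=a$ form the $a$-th \emph{slice} in direction~$i$. A \emph{line} in direction~$i$ is obtained by fixing all coordinates except the $i$-th.

\begin{dfn}
A box is \emph{$J$-determined} if all sets $e(u)$ are edges and $\phi(u)=\phi(v)$ whenever $u_J=v_J$. We denote this event by~$A_J$ and set $w_J=\PP(A_J)$. If $w_J>0$, we write $\PP_J$ for the probability conditioned on~$A_J$.
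\end{dfn}

The measure $\PP_J$ is invariant under permutations of the indices within each class. It also retains some independence. Let $R_i$ be the family of all vertices $x_{j,a}$ with $j\neq i$.
\begin{itemize}
\item[(I1)] If $i\in J$, then under $\PP_J$ and given~$R_i$, the vertices $x_{i,1},\dots,x_{i,s_i}$ are independent and uniformly distributed on a common set $Y_i\subseteq V_i$.
\item[(I2)] If $i\notin J$, then the same holds given $R_i$ and the colours of all positions in the first slice in direction~$i$.
\end{itemize}
Indeed, for $i\in J$ the event $A_J$ imposes the same condition on each slice in direction~$i$ and does not relate different slices. For $i\notin J$ it requires in addition that all these slices are coloured identically. Once that common colouring is specified, this is again a condition on each slice separately.

We shall repeatedly use the following form of Jensen's inequality. If events $B_1,\dots,B_r$ are independent and equally likely given some random variable, then
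\begin{equation}\label{eq:jensen}
\PP(B_1\cap\dots\cap B_r)\geq\PP(B_1)^r\,.
\end{equation}
As a first application, consider for $i=0,\dots,k$ the event that $e(u)\in E$ for all positions with $u_{i+1}=\dots=u_k=1$. For $i=0$ it has probability~$d$. Conditioning on~$R_i$ shows that its probability for~$i$ is at least the $s_i$-th power of its probability for~$i-1$. This gives the well-known bound
\begin{equation}\label{eq:sidorenko}
w_{[k]}\geq d^{s_{[k]}}\,.
\end{equation}

A $J$-determined box can fail to be a $J$-canonical copy in two ways: it may repeat a colour where it should not, or it may repeat a vertex. The next proposition bounds both probabilities.

\begin{prop}\label{prop:collisions}
Let $J\subseteq[k]$ satisfy $w_J>0$.
\begin{itemize}
\item[(a)] If $i\in J$ and $u,v$ are positions with $u_i\neq v_i$, then
\[
\PP_J\big(\phi(u)=\phi(v)\big)\leq\Big(\frac{w_{J-i}}{w_J}\Big)^{1/(s_J-s_{J-i})}\,.
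\]
\item[(b)] If $i\notin J$ and $a,b\in[s_i]$ are distinct, then
\[
\PP_J(x_{i,a}=x_{i,b})\leq\frac1{|V_i|}\bigg(\frac{w_{J+i}^{1/s_i}}{w_J}\bigg)^{1/(s_i-1)}\,.
\]
\end{itemize}
\end{prop}

\begin{proof}
For part~(a), let $p$ be the probability under~$\PP_J$ that two given positions on a line in direction~$i$ have the same colour. By symmetry, $p$ does not depend on the two positions. Let $\alpha_\ell$ and $\beta_\ell$ be the conditional probabilities of $\phi(u)=\ell$ and of $\phi(v)=\ell$ given~$R_i$. By~(I1) we have
\[
\PP_J\big(\phi(u)=\phi(v)\big)=\EE_J\sum_\ell\alpha_\ell\beta_\ell
\leq\frac12\,\EE_J\sum_\ell\big(\alpha_\ell^2+\beta_\ell^2\big)=p\,.
\]

It remains to bound~$p$. For $I\subseteq J-i$ consider the lines in direction~$i$ whose coordinates outside $I+i$ are all equal to~$1$, and let $B_I$ be the event that each of them is monochromatic. The event $B_\emptyset$ concerns a single line. Conditioning on $R_i$ and~$x_{i,1}$, we obtain from (I1) and~\eqref{eq:jensen} that
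\[
\PP_J(B_\emptyset)\geq p^{s_i-1}\,.
\]
Now let $j\in J\setminus(I+i)$. The event $B_{I+j}$ is the intersection of $s_j$ copies of~$B_I$, one in each slice in direction~$j$. By~(I1) these copies are independent and equally likely given~$R_j$. Hence $\PP_J(B_{I+j})\geq\PP_J(B_I)^{s_j}$. Adding the elements of $J-i$ one at a time, we arrive at
\[
\PP_J(B_{J-i})\geq p^{(s_i-1)s_{J-i}}=p^{s_J-s_{J-i}}\,.
\]
In a $J$-determined box the coordinates outside~$J$ do not affect the colour. Therefore $A_J\cap B_{J-i}=A_{J-i}$. The left-hand side above thus equals $w_{J-i}/w_J$, and part~(a) follows.

For part~(b) we may assume $a=1$ and $b=2$. Let $w'$ be the unconditional probability that the first slice in direction~$i$ consists of edges and that $\phi(u)=\phi(v)$ for all positions $u,v$ in this slice with $u_J=v_J$. The event $A_{J+i}$ says that all $s_i$ slices have this property, so~\eqref{eq:jensen} gives $w'\leq w_{J+i}^{1/s_i}$. Conditioning on $R_i$ and~$x_{i,1}$, we obtain from (I2) and~\eqref{eq:jensen} that
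\[
\PP_J(x_{i,1}=x_{i,2})^{s_i-1}\leq\PP_J(x_{i,1}=\dots=x_{i,s_i})=\frac{w'}{|V_i|^{s_i-1}\,w_J}\,.
\]
Combining these two estimates proves part~(b).
\end{proof}

A union bound turns Proposition~\ref{prop:collisions} into a criterion for the existence of a $J$-canonical copy. The last class of the copy may be larger than that of the box, which will be needed for unequal class sizes.

\begin{prop}\label{prop:criterion}
Let $t_1,\dots,t_k\geq2$ and $N=t_1\cdots t_k$. Let $s_i=t_i$ for $i<k$ and let $s_k\geq2$ be arbitrary. Suppose that $J\subseteq[k]$ satisfies $w_J>0$,
\begin{equation}\label{eq:crit1}
w_{J-i}\leq N^{-2(s_J-s_{J-i})}\,w_J\qquad\text{for every }i\in J\,,
\end{equation}
and
\begin{equation}\label{eq:crit2}
|V_i|\geq kt_i^2\bigg(\frac{w_{J+i}^{1/s_i}}{w_J}\bigg)^{1/(s_i-1)}\qquad\text{for every }i\notin J\,.
\end{equation}
Then $H$ contains a $J$-canonical copy of $K^{(k)}_{t_1,\dots,t_k}$.
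\end{prop}

\begin{proof}
Sample a box from~$\PP_J$. Then replace its last class by $t_k$ independent uniform vertices from the set~$Y_k$ given by (I1) or~(I2). The new box has sides $t_1,\dots,t_k$ and is $J$-determined. Moreover, $R_k$ together with any two of the new vertices has the same distribution as $(R_k,x_{k,1},x_{k,2})$ under~$\PP_J$. The events in Proposition~\ref{prop:collisions} involve at most two vertices of the last class, so its bounds hold for the new box as well.

By~\eqref{eq:crit1}, two positions with $u_J\neq v_J$ have the same colour with probability at most~$N^{-2}$. By~\eqref{eq:crit2}, two vertices with different indices in a class $i\notin J$ coincide with probability at most $1/(kt_i^2)$. Since
\[
\binom N2\frac1{N^2}+\sum_{i\notin J}\binom{t_i}2\frac1{kt_i^2}<1\,,
\]
there is an outcome in which none of these events occurs. In this outcome the vertices in a class $i\in J$ are distinct too, because a repeated vertex would repeat a colour on a line in direction~$i$. Hence the box is a $J$-canonical copy.
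\end{proof}

\subsection{Spread families of rainbow slices}\label{sec:spread}
The union bound above runs over about $t^{2k}$ pairs of edges, and this causes the constant~$2k$ in~\eqref{eq:explicit}. To do better in the rainbow case we use spread measures. A random set~$L$ is \emph{$R$-spread} if $\PP(C\subseteq L)\leq R^{-|C|}$ for every set~$C$. The following theorem is the spread form of the main result of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}, which builds on work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}. All logarithms are natural.

\begin{thm}\label{thm:spread}
There is an absolute constant~$K$ with the following property. Let $\ell\geq2$, let $L$ be an $R$-spread random $\ell$-element subset of a finite set~$\Omega$, and let $K(\log\ell)/R\leq p\leq1$. If $W$ contains each element of~$\Omega$ independently with probability~$p$, then with probability at least $1/2$ the set~$W$ contains a set from the support of~$L$.
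\end{thm}

We shall apply this theorem to the colour sets of the slices in direction~$k$. For that we need slices which are rainbow and whose colour sets are spread. The difficulty is that a slice may be rainbow with very small probability, so conditioning on this event could destroy spreadness. The next proposition shows that it does not. For the rest of the paper we set
\[
m=k-1\qquad\text{and}\qquad\kappa=t^{c_k}(\log t)^2\,.
\]

\begin{prop}\label{prop:slices}
Let $k\geq2$ and let $t$ be sufficiently large. Suppose that $H$ is complete, that $s_1=\dots=s_k=t$, and that
\begin{equation}\label{eq:small}
w_{[k]-i}\leq(2\kappa)^{-t^k}\qquad\text{for every }i\in[k]\,.
\end{equation}
Then there are $t$-element sets $U_i\subseteq V_i$ for $i\in[m]$ and a non-empty set $Z\subseteq V_k$ with the following properties.
\begin{itemize}
\item[(a)] For every $z\in Z$ the $t^m$ edges spanned by $U_1,\dots,U_m,\{z\}$ have distinct colours.
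\item[(b)] If $L(z)$ denotes the set of these colours and $z\in Z$ is chosen uniformly, then $L(z)$ is $\frac{\kappa}{2t^m}$-spread.
\end{itemize}
\end{prop}

In the proof we consider systems of constraints of two kinds. Some forbid a coincidence of colours, and others demand one. We reward each constraint and study a system that maximises the product of its probability and its reward. By symmetrisation, an optimal system demands no coincidence at all. It then follows that it forbids every coincidence inside a slice.

\begin{proof}
Implicit constants in this proof depend only on~$k$. Let $T=\{0,1,\dots,t\}$ and consider a random box with vertices $x_{i,a}$ for $i\in[k]$ and $a\in T$. We write its positions as $(u,c)$ with $u\in T^m$ and $c\in T$.

For a set~$\Gamma$ of unordered pairs of distinct elements of~$T^m$, let $D_\Gamma$ be the event that
\[
\phi(u,c)\neq\phi(v,c)\qquad\text{for all }uv\in\Gamma\text{ and }c\in T\,.
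\]
For a non-empty set $I\subseteq[k]$ and a position~$y$, let $y^I$ be obtained from~$y$ by setting the coordinates in~$I$ to~$0$. For $S\subseteq[t]^m$ let $M_{I,S}$ be the event that
\[
\phi(y)=\phi(y^I)\qquad\text{for all }y\in S\times[t]\,.
\]
Finally, we set $\rho=e^{3t/\kappa}$ and
\[
F_I(\Gamma,S)=\PP(D_\Gamma\cap M_{I,S})\,\rho^{|\Gamma|}\,\kappa^{t|S|}\,.
\]
For the next two steps we fix~$I$ and write
\[
\Delta(\Gamma,S)=\log\frac{\max F_I}{F_I(\Gamma,S)}\in[0,\infty]\,.
\]
Note that $\max F_I\geq F_I(\emptyset,\emptyset)=1$.

\smallskip
\emph{Step 1: symmetrisation.}
Let $(\Gamma,S)$ be given, and let $i\in[m]$ and $b\in[t]$. Obtain $\Gamma'$ from~$\Gamma$ by deleting every pair~$uv$ for which $u_i$ and~$v_i$ are distinct elements of~$[b]$. At most $\binom b2(t+1)^{2m-2}$ pairs are deleted.

For $a\in[b]$ we say that $uv\in\Gamma'$ has \emph{type}~$a$ if $a\in\{u_i,v_i\}$, and that $u\in S$ has type~$a$ if $u_i=a$. No member of $\Gamma'$ or~$S$ has two types. Let $(\Gamma_a,S_a)$ consist of all members without a type, together with $b$ copies of every member of type~$a$. These copies arise by writing $1,\dots,b$ in turn in place of~$a$ in the $i$-th coordinate. Then
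\[
\frac1b\sum_{a\in[b]}|\Gamma_a|=|\Gamma'|\qquad\text{and}\qquad\frac1b\sum_{a\in[b]}|S_a|=|S|\,.
\]

Condition on all vertices except $x_{i,1},\dots,x_{i,b}$. This decides the constraints coming from members without a type. Let $g$ be the indicator that all of them hold. The constraints of type~$a$ depend only on~$x_{i,a}$, and we let $f_a$ be the conditional probability that all of them hold. H\"older's inequality gives
\[
\PP(D_{\Gamma'}\cap M_{I,S})=\EE\Big[g\prod_{a\in[b]}f_a\Big]
\leq\prod_{a\in[b]}\EE\big[gf_a^b\big]^{1/b}
=\prod_{a\in[b]}\PP(D_{\Gamma_a}\cap M_{I,S_a})^{1/b}\,.
\]
Since $D_\Gamma\subseteq D_{\Gamma'}$, we conclude that
\begin{equation}\label{eq:symm}
\frac1b\sum_{a\in[b]}\Delta(\Gamma_a,S_a)\leq\Delta(\Gamma,S)+\binom b2(t+1)^{2m-2}\log\rho\,.
\end{equation}

\smallskip
\emph{Step 2: every maximiser of $F_I$ has $S=\emptyset$.}
Suppose that $\Delta(\Gamma,S)=0$ and $S\neq\emptyset$. Permuting $[t]$ in each coordinate, we may assume $(1,\dots,1)\in S$. We shall enlarge this point to all of~$[t]^m$ while keeping $\Delta$ small.

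Assume that the current set~$S$ contains $[r_1]\times\dots\times[r_m]$. Choose~$i$ such that $r=r_i$ is smallest. If $r<t$, apply~\eqref{eq:symm} with $b=\min\{2r,t\}$. All terms on its left-hand side are non-negative, so some $a\in[r]$ satisfies
\[
\Delta(\Gamma_a,S_a)\leq\frac br\Big(\Delta(\Gamma,S)+2r^2(t+1)^{2m-2}\log\rho\Big)\,.
\]
We pass to $(\Gamma_a,S_a)$. As $a\in[r]$, the set~$S_a$ contains the product above with $r_i$ replaced by~$b$. Since $r_1\cdots r_m\geq r^m$, the ratio $\Delta/(r_1\cdots r_m)$ increases by at most
\begin{equation}\label{eq:step}
2r^{2-m}(t+1)^{2m-2}\log\rho=O\big(t^{c_k}\log\rho\big)=O\Big(\frac t{(\log t)^2}\Big)\,.
\end{equation}
Here we used $2m-2=2k-4\leq c_k$ for $m\geq2$, and $r\leq t$ for $m=1$.

The ratio is initially zero, and after $O(\log t)$ rounds we have $r_1=\dots=r_m=t$. Thus we reach a set of pairs~$\Gamma_\star$ with
\begin{equation}\label{eq:final}
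\Delta(\Gamma_\star,[t]^m)=O\Big(\frac{t^k}{\log t}\Big)\,.
\end{equation}

On the other hand, let $i\in I$. If $M_{I,[t]^m}$ occurs, then the colour of a position in~$[t]^k$ does not depend on its $i$-th coordinate. Hence this event has probability at most~$w_{[k]-i}$, and~\eqref{eq:small} yields
\[
\log F_I(\Gamma_\star,[t]^m)\leq-t^k\log2+(t+1)^{2m}\log\rho=-(\log2-o(1))\,t^k\,,
\]
where we used $c_k\geq k$. Since $\max F_I\geq1$, this contradicts~\eqref{eq:final} for large~$t$.

\smallskip
\emph{Step 3: making the slices rainbow.}
Let $\Gamma$ be any maximiser of $\PP(D_\Gamma)\rho^{|\Gamma|}$. The maximum is at least~$1$, so $\PP(D_\Gamma)>0$. By Step~2 the pair $(\Gamma,\emptyset)$ maximises every~$F_I$. Consequently,
\begin{equation}\label{eq:cond}
\PP(M_{I,S}\mid D_\Gamma)\leq\kappa^{-t|S|}\qquad\text{for all }\emptyset\neq I\subseteq[k]\text{ and }S\subseteq[t]^m\,.
\end{equation}
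Let $X$ be the family of all vertices in the first $m$ classes of the box. Given $X$ and~$D_\Gamma$, the vertices $x_{k,0},\dots,x_{k,t}$ are independent and uniformly distributed on a set $Z(X)\subseteq V_k$.

We claim that $\Gamma$ contains all pairs. Suppose that $uv\notin\Gamma$ for some $u\neq v$. Permuting $T$ in each of the first $m$ coordinates maps maximisers to maximisers, so we may assume $u=(1,\dots,1)$ and $v\in\{0,1\}^m$. Let $I=\{i\in[m]\colon v_i=0\}$. For every $c\in T$, inequalities \eqref{eq:jensen} and~\eqref{eq:cond} give
\[
\PP\big(\phi(u,c)=\phi(v,c)\mid D_\Gamma\big)\leq\PP(M_{I,\{u\}}\mid D_\Gamma)^{1/t}\leq\frac1\kappa\,.
\]
Adding $uv$ to~$\Gamma$ therefore multiplies $\PP(D_\Gamma)\rho^{|\Gamma|}$ by at least $\big(1-\frac{t+1}\kappa\big)\rho>1$. This contradiction proves the claim. In particular, every vertex of $Z(X)$ forms a rainbow slice with~$X$.

\smallskip
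\emph{Step 4: spreadness.}
For a non-empty set $S\subseteq[t]^m$, classify the vertices $z\in Z(X)$ by the vector of colours of the edges $\{x_{1,u_1},\dots,x_{m,u_m},z\}$ with $u\in S$. Let $q_S(X)$ be the proportion of $Z(X)$ in a largest class. If all of $x_{k,0},\dots,x_{k,t}$ fall into this class, then $M_{\{k\},S}$ occurs. Hence~\eqref{eq:cond} implies $\EE[q_S^{t+1}\mid D_\Gamma]\leq\kappa^{-t|S|}$, and Markov's inequality yields
\[
\PP\big(q_S>(2/\kappa)^{|S|}\mid D_\Gamma\big)\leq\Big(\frac\kappa{2^{t+1}}\Big)^{|S|}\,.
\]
The sum of these bounds over all non-empty~$S$ is $(1+\kappa/2^{t+1})^{t^m}-1$, which is less than~$1$ for large~$t$. We may therefore fix~$X$ such that $Z=Z(X)$ is non-empty and $q_S(X)\leq(2/\kappa)^{|S|}$ for all~$S$.

Set $U_i=\{x_{i,1},\dots,x_{i,t}\}$ for $i\in[m]$. Since $X$ extends to a rainbow slice, these sets have size~$t$, and (a) holds. Finally, let $C$ be a set of colours. There are at most $t^{m|C|}$ ways to assign distinct positions in~$[t]^m$ to the colours in~$C$. Each assignment is realised by a proportion of at most $(2/\kappa)^{|C|}$ of the vertices in~$Z$. This proves~(b).
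\end{proof}

The estimate~\eqref{eq:step} is the only place where we used $c_k\geq2k-4$.

\section{Proofs of the main results}\label{sec:proofs}

We first deduce the density theorem from Proposition~\ref{prop:criterion}. The set~$J$ is chosen to maximise a weighted version of~$w_J$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We use random boxes with sides
\[
(s_1,\dots,s_k)=(t_1,\dots,t_{k-1},t_1)\,.
\]
Set $\lambda=N^2$ and choose $J\subseteq[k]$ maximising $w_J\lambda^{-s_J}$. Comparing $J$ with~$[k]$ and using~\eqref{eq:sidorenko}, we find
\begin{equation}\label{eq:weight}
w_J\lambda^{-s_J}\geq(d/\lambda)^{s_{[k]}}>0\,.
\end{equation}
Comparing $J$ with $J-i$ for $i\in J$ gives~\eqref{eq:crit1}. Comparing it with $J+i$ for $i\notin J$ gives $w_{J+i}\leq w_J\lambda^{(s_i-1)s_J}$, and hence
\[
\bigg(\frac{w_{J+i}^{1/s_i}}{w_J}\bigg)^{1/(s_i-1)}
\leq\big(w_J\lambda^{-s_J}\big)^{-1/s_i}
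\overset{\eqref{eq:weight}}{\leq}\Big(\frac\lambda d\Big)^{s_{[k]}/s_i}
\leq\Big(\frac{N^2}d\Big)^{t_1\cdots t_{k-1}}\,.
\]
The last inequality uses $s_i\geq t_1$. Thus the assumption on the class sizes implies~\eqref{eq:crit2}, and Proposition~\ref{prop:criterion} provides a $J$-canonical copy of $K^{(k)}_{t_1,\dots,t_k}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:unbalanced}]
The upper bound is Theorem~\ref{thm:density} with $d=1$, because $N\leq t_k^k$. For the lower bound, set $q=N-1\geq t_k$ and $n=\lfloor q^{N/(2kt_k)}\rfloor$. Colour the edges of $K^{(k)}_{n,\dots,n}$ independently and uniformly with $q$ colours. No copy of $K^{(k)}_{t_1,\dots,t_k}$ is rainbow. For $J\neq[k]$ we have $\prod_{j\in J}t_j\leq N/2$, so a given copy is $J$-canonical with probability at most~$q^{-N/2}$. The expected number of canonical copies is therefore at most
\[
(2^k-1)\,q^{-N/2}\prod_{i\in[k]}\binom n{t_i}<q^{-N/2}n^{kt_k}\leq1\,.
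\]
Hence $\ER(K^{(k)}_{t_1,\dots,t_k})>q^{N/(2kt_k)}\geq t_k^{t_1\cdots t_{k-1}/(2k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound~\eqref{eq:explicit} is Theorem~\ref{thm:density} with $d=1$ and $t_1=\dots=t_k=t$. For~\eqref{eq:asymptotic}, let $t$ be sufficiently large and set $\lambda=t^{2k}$ and
\[
n=\Big\lceil kt^2\Big((2\kappa)^{t^k}\lambda^{t^{k-1}}\Big)^{1/(t-1)}\Big\rceil=t^{(c_k+o(1))t^{k-1}}\,.
\]
Let $\phi$ be a colouring of $K^{(k)}_{n,\dots,n}$ and consider random boxes with $s_1=\dots=s_k=t$. We distinguish two cases, according to whether~\eqref{eq:small} holds.

Suppose first that $w_{[k]-j}>(2\kappa)^{-t^k}$ for some $j\in[k]$. Choose~$J$ maximising $w_J\lambda^{-s_J}$ among the \emph{proper} subsets of~$[k]$. Then~\eqref{eq:crit1} holds with $N=t^k$, and
\[
w_J\geq w_J\lambda^{-s_J}\geq w_{[k]-j}\,\lambda^{-t^{k-1}}>(2\kappa)^{-t^k}\lambda^{-t^{k-1}}\,.
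\]
Since $w_{J+i}\leq1$ for every $i\notin J$, our choice of~$n$ ensures~\eqref{eq:crit2}. Proposition~\ref{prop:criterion} now yields a $J$-canonical copy of $K^{(k)}_{t,\dots,t}$.

In the remaining case~\eqref{eq:small} holds. Let $U_1,\dots,U_m$ and~$Z$ be given by Proposition~\ref{prop:slices}. For a uniform vertex $z\in Z$, the colour set $L(z)$ has $t^m$ elements and is $R$-spread with
\[
R=\frac\kappa{2t^m}\geq\frac{t(\log t)^2}2\geq2tK\log(t^m)\,,
\]
where $K$ is the constant from Theorem~\ref{thm:spread}. As in the sunflower argument of Bell, Chueluecha, and Warnke~\cite{BCW}, we distribute the colours used by~$\phi$ independently and uniformly among $2t$ parts. By Theorem~\ref{thm:spread} with $p=1/(2t)$, each part contains $L(z)$ for some $z\in Z$ with probability at least~$1/2$. In some outcome at least $t$ parts do so. This gives vertices $z_1,\dots,z_t\in Z$ with pairwise disjoint colour sets. By Proposition~\ref{prop:slices}(a), the sets $U_1,\dots,U_m,\{z_1,\dots,z_t\}$ span a rainbow copy of $K^{(k)}_{t,\dots,t}$.
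\end{proof}

\end{document}
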